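\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\Co}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\sr}{\operatorname{sr}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}

\begin{document}

\title[The Stable Rank Formula for Stein Algebras]{A Short Proof of the Stable Rank Formula for Stein Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brudnyi's theorem that the ring of global sections of the structure sheaf of a $d$-dimensional Stein space has Bass stable rank $\lfloor d/2\rfloor+1$. To reduce a unimodular row $(f,g)$, we extend from the zero set of $g$ the coefficients of a B\'ezout identity, rather than $f$ itself. One scalar logarithm then accounts for the multiplicities of the zeros of $g$.
\end{abstract}

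\maketitle

\section{Formulation of the Main Result}

\subsection{}
Let $A$ be a commutative ring with $1\ne 0$. For $a,b\in A^n$ we put $\langle b,a\rangle=\sum_i b_ia_i$. The set $U_n(A)$ of \emph{unimodular} rows consists of those $a\in A^n$ for which the equation $\langle b,a\rangle=1$ has a solution $b\in A^n$. A row $(f,g)\in U_{n+1}(A)$, where $f\in A^n$ and $g\in A$, is \emph{reducible} if $f+gh\in U_n(A)$ for some $h\in A^n$. The \emph{stable rank} $\sr(A)$, which goes back to Bass \cite{B}, is the smallest $n\ge1$ such that all rows in $U_{n+1}(A)$ are reducible.

Stein spaces are understood as in \cite{GR}. They are second countable, and may be nonreduced, reducible or disconnected. For such a space $(X,\cO_X)$ we write $\cO(X)$ for the ring of holomorphic functions on its reduction, and $a\mapsto\hat a$ for the natural homomorphism $\Gamma(X,\cO_X)\to\cO(X)$. The purpose of this note is to give a simpler proof of the main theorem of \cite{Br}.

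\begin{Th}[Brudnyi]\label{main}
For every nonempty Stein space $(X,\cO_X)$ of finite complex dimension $d$,
\[
\sr(\Gamma(X,\cO_X))=\sr(\cO(X))=\left\lfloor \frac d2\right\rfloor+1 .
\]
\end{Th}

Earlier, the formula was known for entire functions of one variable \cite{Ru}, \cite{CS1}, and its analogue was known for the polydisk and ball algebras \cite{CS2}. Applications to the factorization of holomorphic matrices can be found in \cite{Br} and \cite{HK}.

\subsection{}
Let us compare the two proofs. Both rest on Cartan's Theorem B and on classical theorems of Hamm and Ramspott, which we quote in Section \ref{tools} and do not reprove. These imply that, for $2n>d$, a zero-free holomorphic map from an analytic subset $Z\subset X$ to $\Co^n$ has a zero-free holomorphic extension to $X$.

In \cite{Br} this is applied to $f|_Z$, where $Z$ is the zero set of $g$. The extension has the same values as $f$ on $Z$, but it need not be congruent to $f$ modulo $g$. Much of that proof is spent on closing this gap. The row is completed to an invertible matrix by means of Grauert's theorem and a stability theorem for vector bundles. The discrepancy becomes a matrix congruent to the identity modulo the Jacobson radical of a quotient ring, and this matrix is factored and then lifted factor by factor.

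We extend instead the row $b_0$ in an identity $\langle b_0,f\rangle+c_0g=1$. If $b$ is the extension, the discrepancy is the single function $\langle b,f\rangle$. It equals $1$ on $Z$, so it is an exponential modulo $g$, and this already gives the reduction. No matrices, vector bundles or radicals are needed. We also dispense with the obstruction theory used in \cite{Br}, and we prove the lower bound directly instead of quoting it from \cite{CS2}. One could alternatively obtain the upper bound from the much stronger Oka principle for stratified bundles \cite{F}, applied to $\{(x,h):f(x)+g(x)h\ne0\}\to X$. We use neither that theorem nor any Oka principle with jet interpolation: Ramspott's theorem serves only to prescribe values on $Z$.

The separate ingredients are not new. Lemma \ref{ext} is essentially the extension statement of \cite[Sect.\,3]{Br}, proved here in a shorter way; the dimension of a Stein manifold was related to the extension of holomorphic maps already in \cite{R2}. Lemma \ref{log} adapts the logarithm argument behind Wedderburn's lemma in one variable, see \cite[Ch.\,6, \S3]{Re}. The algebraic identity \eqref{key} is a standard device in the theory of stable ranks, see, e.g., \cite[Sect.\,5]{MR}. The row in the lower bound is that of Corach and Su\'arez \cite{CS2}, and the use of Brouwer's theorem there follows \cite[Sect.\,3]{MR}. What we contribute is the combination of these ingredients through the B\'ezout coefficients.

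\section{Auxiliary Results}

\subsection{}\label{tools}
We use the following three theorems.

\begin{itemize}
\item[(B)] (Cartan's Theorem B, see \cite{GR}.) On a Stein space, an epimorphism of coherent analytic sheaves is surjective on global sections.
\smallskip
\item[(H)] (Hamm \cite{H1}, \cite{H2}.) A Stein space of complex dimension $m$ is homotopy equivalent to a CW complex of dimension at most $m$.
\smallskip
\item[(R)] (Ramspott \cite{R1}; see also \cite[Sect.\,3]{FL}.) Let $Z$ be a closed analytic subset of a reduced Stein space $X$, and let $v:X\to\Co^n\setminus\{0\}$ be a continuous map such that $v|_Z$ is holomorphic. Then some holomorphic map $X\to\Co^n\setminus\{0\}$ coincides with $v$ on $Z$.
\end{itemize}
Statement (R) is the Oka--Grauert principle with interpolation for the homogeneous space $\Co^n\setminus\{0\}$ of $GL_n(\Co)$.

\subsection{}
The first lemma disposes of nilpotents in the structure sheaf.

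\begin{Lm}\label{red}
Let $(X,\cO_X)$ be a Stein space. A row $a\in\Gamma(X,\cO_X)^n$ is unimodular if and only if the map $\hat a:X\to\Co^n$ has no zeros. Moreover, $\sr(\Gamma(X,\cO_X))=\sr(\cO(X))$.
\end{Lm}

\begin{proof}
If $\hat a$ has no zeros, then $\langle\,\cdot\,,a\rangle:\cO_X^n\to\cO_X$ is an epimorphism, so $a$ is unimodular by (B). The converse is clear. The same criterion holds on the reduction of $X$, which is Stein. Hence a row is unimodular exactly when its image over $\cO(X)$ is. Since $\Gamma(X,\cO_X)\to\cO(X)$ is onto by (B), every unimodular row over $\cO(X)$ is the image of a unimodular row $(f,g)$, and $(f,g)$ is reducible exactly when $(\hat f,\hat g)$ is.
\end{proof}

\subsection{}
The dimension enters the upper bound only through the next lemma.

\begin{Lm}\label{ext}
Let $X$ be a reduced Stein space of dimension $d<2n$ and let $Z\subset X$ be a closed analytic subset. Every holomorphic map $u:Z\to\Co^n\setminus\{0\}$ extends to a holomorphic map $X\to\Co^n\setminus\{0\}$.
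\end{Lm}

\begin{proof}
By (R), it suffices to find a continuous zero-free extension. Let $Y$ be the union of the irreducible components of $X$ not contained in $Z$. Then $Y$ is closed, $X=Y\cup Z$, and $W:=Y\cap Z$ is either empty or a Stein space of dimension at most $d-1\le 2n-2$. Since $\Co^n\setminus\{0\}$ is homotopy equivalent to $S^{2n-1}$, (H) and cellular approximation give a homotopy $H:W\times[0,1]\to\Co^n\setminus\{0\}$ from a constant $e\ne0$ to $u|_W$.

We finish with Borsuk's homotopy extension argument. By Tietze's theorem, $H$ extends to a continuous map $H:Y\times[0,1]\to\Co^n$ with $H(\cdot,0)\equiv e$. The set
\[
N=\{y\in Y: H(y,t)=0\text{ for some }t\in[0,1]\}
\]
is closed and disjoint from $W$. Choose a continuous $\chi:Y\to[0,1]$ equal to $1$ on $W$ and to $0$ on $N$. The map $y\mapsto H(y,\chi(y))$ has no zeros on $Y$ and agrees with $u$ on $W$. Together with $u$ it defines the required extension to $Y\cup Z$.
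\end{proof}

\subsection{}
The last lemma turns an equality of values on the zero set of $g$ into a congruence modulo $g$. Here $g$ may have multiple zeros and may vanish on whole components of $X$.

\begin{Lm}\label{log}
Let $X$ be a reduced Stein space and let $g,\varphi\in\cO(X)$. If $\varphi=1$ on $Z=\{g=0\}$, then $\varphi+cg=e^{\psi}$ for some $c,\psi\in\cO(X)$.
\end{Lm}

\begin{proof}
Let $\lambda$ be the principal logarithm of $\varphi$ on the neighbourhood $V=\{|\varphi-1|<1\}$ of $Z$. The coherent sheaf $\cO_X/g\cO_X$ is zero outside $Z$, so the class of $\lambda$ extends by zero to a global section of it. By (B), this section lifts to some $\psi\in\cO(X)$. Thus $\psi-\lambda$ is a section of $g\cO_X$ over $V$, and so is its holomorphic multiple
\[
\varphi\cdot(e^{\psi-\lambda}-1)=e^{\psi}-\varphi .
\]
Outside $Z$ we have $g\cO_X=\cO_X$. Hence $e^\psi-\varphi\in\Gamma(X,g\cO_X)$, and (B), applied to multiplication by $g$ from $\cO_X$ onto $g\cO_X$, provides $c$.
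\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
By Lemma \ref{red} we may assume that $X$ is reduced. We show that, for $n\ge1$, all rows in $U_{n+1}(\cO(X))$ are reducible if and only if $2n>d$. The least such $n$ is $\lfloor d/2\rfloor+1$.
\smallskip

First, let $2n>d$ and $(f,g)\in U_{n+1}(\cO(X))$. Choose $b_0\in\cO(X)^n$ and $c_0\in\cO(X)$ with
\[
\langle b_0,f\rangle+c_0g=1 .
\]
On $Z=\{g=0\}$ we have $\langle b_0,f\rangle=1$, so $b_0$ has no zeros there. By Lemma \ref{ext}, $b_0|_Z$ has a zero-free extension $b\in\cO(X)^n$. By Lemma \ref{red}, $\langle b,a\rangle=1$ for some $a\in\cO(X)^n$. The function $\varphi=\langle b,f\rangle$ equals $1$ on $Z$, so Lemma \ref{log} gives $c,\psi\in\cO(X)$ such that
\begin{equation}\label{key}
\langle b,\,f+gca\rangle=\varphi+cg=e^{\psi}.
\end{equation}
Since $e^\psi$ is invertible, $f+gca$ is unimodular. Thus $(f,g)$ is reducible.
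\smallskip

Now let $2n\le d$. Take a regular point $x\in X$ at which $X$ has dimension $d$, and let $\mathfrak m$ be its ideal sheaf. By (B), applied to $\cO_X\to\cO_X/\mathfrak m^2$, there are $z_1,\dots,z_d\in\cO(X)$ which form local coordinates centred at $x$. Put
\[
f=(z_1,\dots,z_n),\qquad w=(z_{n+1},\dots,z_{2n}),\qquad g=\varepsilon^2-\langle w,f\rangle .
\]
Here $\varepsilon>0$ is so small that for every $\zeta$ in the ball $D=\{\zeta\in\Co^n:|\zeta|\le\varepsilon\}$ the chart contains a point $\gamma(\zeta)$ with coordinates $(\zeta,\bar\zeta,0,\dots,0)$. The row $(f,g)$ is unimodular, because $\langle w,f\rangle+g=\varepsilon^2$. For any $h\in\cO(X)^n$, the map
\[
(f+gh)\circ\gamma:D\to\Co^n,\qquad \zeta\mapsto\zeta+(\varepsilon^2-|\zeta|^2)\,h(\gamma(\zeta)),
\]
is continuous and is the identity on $\partial D$. It must have a zero: otherwise radial projection would turn it into a retraction of $D$ onto $\partial D$, contrary to Brouwer's theorem. Hence $f+gh$ is never unimodular, and $(f,g)$ is not reducible.
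\end{proof}

\end{document}
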